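# Exponentially long-lived light bullets in resonantly absorbing Bragg reflectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Bragg grating with thin layers of two-level atoms carries weak, fully localized pulses whose lifetime is exponentially long in their inverse amplitude. These light bullets exist in two and three dimensions, for every reflectivity and detuning that leave the upper band gap open, and at all but finitely many subluminal speeds. In two dimensions, sufficiently small perturbations of arbitrary shape grow at most polynomially during this lifetime.

---

A nonlinear grating can confine light along its axis in the form of a gap soliton [1]. In a *resonantly absorbing Bragg reflector* (RABR), the nonlinearity comes from thin layers of two-level atoms half a wavelength apart. The one-dimensional solitons of this structure, including their weak nonlinear Schrödinger (NLS) limit, were described in Ref. [2].

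A pulse that also resists diffraction is a light bullet (LB) [3]. Blaauboer, Kurizki and Malomed [4] proposed an approximate two-dimensional (2D) LB in a RABR, and 3D counterparts were reported in Ref. [5]. For a given reflectivity and detuning their ansatz has a single speed. Its stated error has the same order as the diffraction term, and the evidence for its stability is a simulation over about ten diffraction lengths.

Two difficulties stand in the way of a proof. First, diffraction closes the gap, as it does in Kerr gratings [6], so the pulse can radiate and its energy is strongly indefinite. Second, the cubic NLS soliton is unstable in 2D, so the justification of that equation on the diffraction time scale [7] cannot establish stability.

Here we construct LBs of amplitude $\varepsilon$ with an *exponentially small* error, and control them for *exponentially many* diffraction times. The closest rigorous analysis known to us treats small solitons of the nonlinear Dirac equation, which has a true gap [8]. From there we take the use of the NLS limit for the low spectrum. We also use the slope criterion of Ref. [9] and complex distortion in momentum space [10].

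We start from the lossless two-wave Maxwell–Bloch equations, in the units of Ref. [4]:

$$
\begin{aligned}
i\Sigma^+_\tau&=-\nabla_x^2\Sigma^+-i\Sigma^-_z-\eta\Sigma^++2i\mathcal P,\\
i\Sigma^-_\tau&=-\nabla_x^2\Sigma^--i\Sigma^+_z+\eta\Sigma^-,\\
\mathcal P_\tau&=-i\delta\mathcal P+\Sigma^+W,\qquad W_\tau=-\mathrm{Re}(\Sigma^{+*}\mathcal P).
\end{aligned}\tag{1}
$$

The fields $\Sigma^\pm$ are the sum and difference of the counterpropagating waves, $\mathcal P$ is the polarization and $W$ the inversion. The reflectivity is $\eta$, the detuning is $\delta$, and $x\in\mathbb R^{d-1}$ with $d=2,3$. Cross-differentiation gives Eqs. (3) of Ref. [4], with $\delta=\Delta\Omega$.

Parametrize the Bloch sphere by $W=-1+|a|^2/4$ and $i\mathcal P=a\sqrt{(1-|a|^2/8)/2}$. Then $\Psi=(u,v,a)=(\Sigma^+,\Sigma^-,a)$ obeys

$$
i\Psi_\tau=M(D)\Psi+N(\Psi),\qquad
M(q,k)=\begin{pmatrix}q^2-\eta&k&\sqrt2\\ k&q^2+\eta&0\\ \sqrt2&0&\delta\end{pmatrix},\tag{2}
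$$

where $D=-i\nabla$, $N=\partial\mathcal N/\partial\Psi^*$ and $\mathcal N=2\sqrt2\,\mathrm{Re}(u^*a)(\sqrt{1-|a|^2/8}-1)$.

We assume $\eta(\eta-\delta)\ne1$, which says that the upper gap is open. The eigenvalues $\omega_1<\omega_2<\omega_3$ of $M(0,k)$ are then simple at $k=0$. They are also simple for $k\ne0$, where $M$ is a reordered Jacobi matrix. Hence they are analytic and uniformly separated, with limiting slopes $0,\pm1$. By interlacing, $\omega_2\le\max(\eta,\delta)<\omega_3$ for $k\neq0$.

Choose a carrier $k_0>0$, $\omega_0=\omega_3(k_0)$, and put

$$
\Delta=\omega_0-\delta,\quad b=\omega_0-\eta,\quad \beta=k_0/b,\quad A=1+\beta^2,\quad n=A+2/\Delta^2 .
$$

Both $\Delta$ and $b$ are positive, and the carrier's eigenvector is $\mathbf e=(1,\beta,\sqrt2/\Delta)$. Eliminating $v$ and $a$ from $M(q,k_0+p)-\omega_0-\Omega$ leaves the scalar

$$
\mathcal D=Aq^2+2\beta p-n\Omega+\frac{[p-\beta(\Omega-q^2)]^2}{b+\Omega-q^2}+\frac{2\Omega^2}{\Delta^2(\Delta+\Omega)}.\tag{3}
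$$

The top branch is therefore $\Omega=cp+(Aq^2+Bp^2)/n+\dots$, with

$$
c=2\beta/n,\qquad B=(1-\beta c)^2/b+2c^2/\Delta^3>0 .
$$

So $\omega_3$ is strictly convex, and each speed $c\in(0,1)$ occurs once. We call $c$ *nonresonant* if, for $j=1,2$ and all $k$,

$$
\omega_j'(k)=c\quad\Longrightarrow\quad\omega_j(k)+\omega_3(2k_0-k)\ne2\omega_0.\tag{4}
$$

Let $Q$ be the positive radial solution of $-\nabla^2Q+Q=Q^3$ in $\mathbb R^d$.

**Theorem.** *Let $\eta(\eta-\delta)\ne1$. All but finitely many $c\in(0,1)$ are nonresonant. For each such $c$ there are $C,\kappa>0$ and, for every sufficiently small $\varepsilon>0$, a smooth, exponentially localized pulse*

$$
\begin{aligned}
\Psi_\varepsilon&=e^{ik_0z-i(\omega_0-\varepsilon^2/n)\tau}\,\Phi(x,z-c\tau),\\
\Phi&=\varepsilon\Delta^{3/2}Q\Big(\varepsilon\sqrt{|x|^2/A+z^2/B}\Big)\mathbf e+o(\varepsilon),
\end{aligned}\tag{5}
$$

*with the following properties.*

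*(i) It solves Eq. (2) up to an error whose $H^2$ norm is at most $e^{-20\kappa/\varepsilon}$.*

*(ii) Let $d=2$ and $1\le T\le e^{\kappa/\varepsilon}$. Every initial state with $\rho=\|\Psi(0)-\Psi_\varepsilon(0)\|_{H^2}\le T^{-10}/C$ gives a solution of Eq. (2) satisfying*

$$
\|\Psi(\tau)-\Psi_\varepsilon(\tau)\|_{H^2}\le CT^5(\rho+e^{-20\kappa/\varepsilon}),\qquad0\le\tau\le T.\tag{6}
$$

*No linear growth rate exceeds $e^{-\kappa/\varepsilon}$.*

*(iii) For $d=2$ and $d=3$, Eq. (2) has an exact finite-energy solution that stays within $Ce^{-15\kappa/\varepsilon}$ of $\Psi_\varepsilon$ in $H^2$ for $0\le\tau\le e^{\kappa/\varepsilon}$.*

For comparison, the diffraction time is of order $\varepsilon^{-2}$. The proof constructs $\Phi$, verifies a slope condition, bounds the resolvent of the linearization, and finally restores the nonlinearity. Throughout, $\|\cdot\|$ is the $L^2$ norm and $C$ is a changing constant that depends only on $\eta,\delta,c,d$. We write $e_\varepsilon=e^{-\kappa_1/\varepsilon}$, decreasing $\kappa_1>0$ finitely many times, and at the end take $\kappa=\kappa_1/20$.

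We use the following known facts [11,12]. Both $Q$ and its Fourier transform decay exponentially. The operator $L_-=1-\nabla^2-Q^2$ is nonnegative, with kernel spanned by $Q$. The operator $L_+=1-\nabla^2-3Q^2$ has one negative eigenvalue, whose eigenfunction is radial, and its kernel is spanned by $\nabla Q$.

We first count the resonant speeds. The pairs $(k_0,k)$ violating (4) form a semialgebraic set. If infinitely many $k_0$ occurred, this set would contain an analytic arc $k(k_0)$. Differentiating along it gives

$$[\omega_3'(2k_0-k)-c]\,(2-dk/dk_0)=0 .$$

The first factor vanishes only if $k=k_0$, which would force $\omega_j(k_0)=\omega_3(k_0)$. Hence $2k_0-k$ is a constant $k_1$, and $\omega_j(2k_0-k_1)=2\omega_3(k_0)-\omega_3(k_1)$. By analyticity this holds for all real $k_0$. That is impossible, because only the left side is bounded above.

We now construct the profile. With $\xi=(q,p)$, it should solve $K(D)\Phi+N(\Phi)=0$, where

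$$K(\xi)=M(q,k_0+p)-\omega_0-cp+\varepsilon^2/n .$$

This symbol is singular on the radiating modes. We replace it by the bounded symbol $\tilde K$ obtained by applying

$$
\varphi(t)=\frac\varepsilon2\ln\frac{\cosh[(t+r)/\varepsilon]}{\cosh[(t-r)/\varepsilon]}
$$

to each component of $\xi$, with $r>0$ small and fixed. For real $t$ we have $\min(|t|,r)/3\le|\varphi|\le r$. In the strip $|\mathrm{Im}\,t|<\varepsilon/2$ the function is analytic, $|\varphi'|\le1$, and $\varphi=t+O(e^{-r/\varepsilon})$ when $|\mathrm{Re}\,t|\le r/2$.

The two lower eigenvalues of $\tilde K$ stay away from zero. The expansion of the top one gives, for small $\sigma>0$,

$$
\varepsilon^2\tilde K(\varepsilon\xi)^{-1}\to\frac{\mathbf e\,\mathbf e^T}{1+Aq^2+Bp^2}\quad\text{uniformly for }|\mathrm{Im}\,\xi|<\sigma.\tag{7}
$$

Let $\mathcal X$ consist of the functions whose Fourier transforms are real for real $\xi$ and analytic in this strip, with finite norm

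$$\sup\,(1+|\mathrm{Re}\,\xi|)^{d+1}e^{\sigma|\mathrm{Re}\,\xi|}|\hat U(\xi)| .$$

It is a real Banach algebra, closed under conjugation. By the three-lines theorem, $Q$ belongs to it for small $\sigma$, even with $3\sigma$ in place of $\sigma$. For $\Phi=\varepsilon U(\varepsilon\,\cdot)$ the modified equation reads

$$
U+\varepsilon^2\tilde K(\varepsilon D)^{-1}\,\varepsilon^{-3}N(\varepsilon U)=0.\tag{8}
$$

At $\varepsilon=0$ it says that $U=u_0\mathbf e$ and $(1-A\nabla_x^2-B\partial_z^2)u_0=|u_0|^2u_0/\Delta^3$. The leading term of (5) solves this equation.

By Montel's theorem, the derivative of (8) at this solution is the identity plus a compact operator. It is injective, because the zero modes $iQ$ and $\nabla Q$ have imaginary Fourier transforms. The implicit function theorem now gives a solution of (8) that converges in $\mathcal X$ as $\varepsilon\to0$. Since $\hat\Phi$ decays like $e^{-\sigma|\xi|/\varepsilon}$, we get $\|(K-\tilde K)\Phi\|_{H^m}=O(e_\varepsilon)$ for every $m$. This proves (i).

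Next we linearize in the moving frame. A perturbation and its conjugate form a six-component vector $w$, with

$$
iw_\tau=JLw,\qquad J=\mathrm{diag}(1,-1),\qquad L=\mathrm{diag}\big(K(D),K(-D)\big)+V .
$$

The Hermitian matrix $V$ is the Hessian of $\mathcal N$ at $\Phi$. Its Fourier transform is real for real $\xi$, and is analytic with

$$
|\hat V(\xi)|\le C\varepsilon^{2-d}e^{-\sigma|\mathrm{Re}\,\xi|/\varepsilon},\qquad|\mathrm{Im}\,\xi|<\sigma\varepsilon.\tag{9}
$$

Define the bounded operator $\tilde L$ in the same way from $\tilde K$. Its spectrum lies in $(-\infty,-\omega_g]\cup[-C\varepsilon^2,\infty)$ for a fixed $\omega_g>0$. The spectral projector $P$ of the first part commutes with $J$ when $V=0$, so $\|[P,J]\|\le C\varepsilon^2$. Applying $P$ to $\tilde Lw=\lambda Jw+Jf$ therefore gives

$$
\|Pw\|\le C(\varepsilon^2|\lambda|\|w\|+\|f\|)\quad\text{if }(J\tilde L-\lambda)w=f,\ |\lambda|\le\omega_g/2.\tag{10}
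$$

After lengths are rescaled, $\varepsilon^{-2}V$ converges uniformly and the free resolvents converge as in (7). Hence the resolvents of $n\varepsilon^{-2}\tilde L$ and $n\varepsilon^{-2}J\tilde L$ converge in norm to their NLS counterparts, extended by zero orthogonally to $\mathbf e$. Isolated eigenvalues converge together with their projectors. Phase and translation invariance give $\tilde L$ its $d+1$ zero modes exactly. Thus $\tilde L$ has *exactly one* negative eigenvalue above $-\omega_g$, with an eigenvector that we call $\chi$.

The slope condition that we need is the existence of a vector $y$ with

$$
\begin{gathered}
\langle y,\tilde Ly\rangle\le-\varepsilon^4/C,\qquad\|\tilde Ly\|\le C\varepsilon^2,\qquad\|Py\|\le C\varepsilon^4,\\
|\langle w,\tilde Ly\rangle|\le C\varepsilon^2\big(\|f\|/\gamma+e_\varepsilon\|w\|\big)\quad\text{if }(J\tilde L-\lambda)w=f.
\end{gathered}\tag{11}
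$$

Here $\gamma=\mathrm{Im}\,\lambda>0$. In 3D we always restrict to $\gamma\le\varepsilon^3$.

In 3D the NLS linearization has a simple pair of growing and decaying modes, $L_+Y_1=e_0Y_2$ and $L_-Y_2=-e_0Y_1$ with $e_0>0$ [13]. Their sum is a negative direction, since $\langle Y_1,L_+Y_1\rangle=-\langle Y_2,L_-Y_2\rangle<0$. They persist as normalized eigenvectors $y_\pm$ of $J\tilde L$, with eigenvalues $\lambda_\pm=\varepsilon^2[\pm ie_0/n+o(1)]$. Then $y=y_++y_-$ satisfies (11), by (10) and the identity $(\lambda_\pm^*-\lambda)\langle y_\pm,Jw\rangle=\langle y_\pm,Jf\rangle$.

In 2D the NLS slope vanishes, so we must compute its first correction. Put $q=\varepsilon X/\sqrt A$, $p=\varepsilon Z/\sqrt B$ and $R=X^2+Z^2$. We vary the frequency and speed by replacing $\varepsilon^2/n$ in $K$ with $\varepsilon^2E/n$, where $E=E_0-E_1Z$, before applying $\varphi$. Equation (8) then yields profiles for $(E_0,E_1)$ near $(1,0)$, with all parameter derivatives bounded uniformly in $\varepsilon$. Let

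$$S(E_0,E_1)=\langle\Phi,\tilde K\Phi\rangle+\int\mathcal N$$

be their action.

The rescaled profiles are bounded in every $H^m$ and solve the unmodified equation up to $O(e_\varepsilon)$. We may therefore eliminate $v$ and $a$ by finitely many iterations of their equations, with remainders of any prescribed order in $\varepsilon$. The quadratic part of the action becomes (3), with $\Omega=cp-\varepsilon^2E/n$. The quartic part is that of $\mathcal N$ at $a=\sqrt2(\Delta+\Omega)^{-1}u$. The leading sextic term is read off from the stationary atomic action in a constant field, $4(\sqrt{\Delta^2+|u|^2}-\Delta)$. With $Y=\Omega/\Delta$ and $u=\varepsilon\Delta^{3/2}(1+Y)\psi$, this gives

$$
\frac{S}{\varepsilon^2\Delta^3\sqrt{AB}}=\langle\psi,F\psi\rangle-\frac12\int|\psi|^2\,\mathrm{Re}\,\psi^*(1+Y)\psi+\frac{\varepsilon^2\Delta}{4}\int|\psi|^6+O(\varepsilon^3),\tag{12}
$$

where $F=(1+Y)^2\mathcal D/\varepsilon^2$.

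To expand $F$, set $\alpha=2/(n\Delta^2)\in(0,1)$, $\theta_1=(1-\beta c)/\sqrt{bB}$ and $\theta_2=c\sqrt{2/(\Delta^3B)}$, so that $\theta_1^2+\theta_2^2=1$. Define

$$
g_j=\theta_j\sqrt{\frac\Delta2},\qquad l_j=\frac{\theta_j\beta}{A\sqrt b},\qquad m_j=\theta_j\theta_1\Big(\frac{c}{b\sqrt B}-g_2\Big),
$$

together with $G=(1-\alpha)l_1-\alpha g_2$, $\zeta=g_2+m_1$ and $\Xi_0=(1-\alpha)E+X^2$. Then $Y=\varepsilon g_2Z-\varepsilon^2\alpha\Delta E/2$ and

$$
\frac{\mathcal D}{\varepsilon^2}=E+X^2+\frac{[\theta_1Z+\varepsilon\beta\Xi_0/(A\sqrt b)]^2}{1+\varepsilon cZ/(b\sqrt B)-\varepsilon^2\Xi_0/(Ab)}+\frac{2Y^2}{\varepsilon^2\Delta(1+Y)} .
$$

Hence $F=E+R+\varepsilon F_1+\varepsilon^2F_2+\dots$, with

$$
\begin{aligned}
F_1&=2g_2Z(E+R)+\mathcal D_1,\qquad\mathcal D_1=Z(2GE+2l_1X^2-\zeta Z^2),\\
F_2&=(g_2^2Z^2-\alpha\Delta)(1+R)+2g_2Z\mathcal D_1+\Xi_1^2+\Xi_2^2+\alpha g_2^2Z^2+\theta_1^2\Xi_0Z^2/(Ab).
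\end{aligned}\tag{13}
$$

We need $F_2$ only at $E=1$ and have written it there, with $\Xi_1=G+l_1X^2-\zeta Z^2$ and $\Xi_2=\alpha g_1+l_2\Xi_0-m_2Z^2$.

Write $I=\int Q^2$ and $s=\int Q^6/I$, and let $\overline F=\langle Q,FQ\rangle/I$ for any multiplier $F$. The Pohozaev identities and the equation for $Q$ give $\int Q^4=2I$, $\overline R=1$ and $\overline{R^2}=s-3$. By radial symmetry, $\overline{Z^4}=3\,\overline{X^2Z^2}=3(s-3)/8$.

At leading order $\psi$ is a dilated $Q$ whose wave number $Z$ is shifted by $E_1/2$. Nondegeneracy in our symmetry class gives $\psi=\psi_0+\varepsilon\psi_1+O(\varepsilon^2)$. By second-order perturbation theory and scaling, (12) equals

$$
I\big[E_0-E_1^2/4+\varepsilon(\Gamma E_0E_1+\mathrm{const}\,E_1^3)+\varepsilon^2S_2(E_0,E_1)\big]+O(\varepsilon^3),\tag{14}
$$

where $S_2$ is smooth, $S_2(E_0,0)=\Lambda E_0^2$, and

$$
\Gamma=\frac{l_1}2+\frac34(g_2-m_1),\qquad
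\Lambda=\overline{F_2}+\frac\Delta2\Big(\alpha+\frac s2\Big)-\frac{\langle f_1,L_-^{-1}f_1\rangle}{I}.\tag{15}
$$

Here $f_1=F_1Q-g_2Q^2ZQ$ is the purely imaginary first-order forcing at $E=1$. Since $3Q^2ZQ=Z(1+R)Q$, it splits into angular harmonics as

$$f_1=[a_1Z+a_2Z(1+R)+a_3(Z^3-3X^2Z)]Q,$$

with $a_1+3a_2=2(g_2+G+\Gamma)$, $a_2=\Gamma+g_2/6$ and $a_3=-(2l_1+\zeta)/4$.

The first harmonic is inverted exactly by $L_-(zQ)=-2Q_z$ and $L_-(ZQ)=\frac23Z(1+R)Q$. On the third harmonic $L_+\ge0$, which implies $L_-\ge\frac23(1+R)$. Consequently

$$
\frac{\langle f_1,L_-^{-1}f_1\rangle}{I}\le\frac{(a_1+3a_2)^2}{4}+\frac34(s-5)a_2^2+\frac34(s-3)a_3^2.\tag{16}
$$

This holds for arbitrary $a_j$, so $L_-\ge0$ forces $s\ge5$.

For an upper bound on $s$ we use two sharp planar inequalities: $\pi\int f^6\le\int|\nabla f|^2\int f^4$ [14], and $I\int f^4\le2\int|\nabla f|^2\int f^2$ [11]. The first, with $f=Q$, gives $s\le2I/\pi$. The second, with a Gaussian, gives $I\le4\pi$. Thus $5\le s\le8$.

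Now insert (13) and (16) into (15), and drop the last term of $F_2$, which is nonnegative. Using $\Delta/2=g_1^2+g_2^2$, $g_2l_1=g_1l_2$ and $g_2m_1=g_1m_2$, we obtain

$$
\begin{aligned}
\Lambda+\Gamma^2\ge{}&\frac{88-5s}{96}\,g_2^2\\
&+\frac38l_1^2+\Big(\frac{1-\alpha}2-s_1\Big)l_1m_1+\frac34s_1m_1^2\\
&+\Big(\frac s2-3\alpha\Big)g_1^2+\overline{\Xi_2^2}+g_1\Big[s_2(3m_2-2l_2)-\frac52(1-\alpha)l_2-\frac\alpha2m_2\Big],
\end{aligned}\tag{17}
$$

where $s_1=(12-s)/8$ and $s_2=(5s-18)/16$. The first line is at least $g_2^2/2$. The second is nonnegative: $s_1\in[\frac12,\frac78]$, so its discriminant is at most $s_1^2-\frac98s_1<0$.

For the third line we complete a square. The functions $1$, $R-1$ and $Z^2-X^2$ are orthogonal for our average, with squared norms $1$, $s-4$ and $(s-3)/2$. Let $h$ be their linear combination with

$$\overline h=\tfrac54,\qquad\overline{hX^2}=s_2,\qquad\overline{hZ^2}=\tfrac32s_2-\tfrac14\alpha .$$

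The third line then equals $\overline{(\Xi_2-g_1h)^2}$ plus $g_1^2$ times

$$
\frac{s-\alpha}2-\frac{25}{16}-\frac{(25s-130-8\alpha)^2}{1024(s-4)}-\frac{(5s-18-8\alpha)^2}{512(s-3)} .
$$

This function of $(s,\alpha)$ is concave on $[5,8]\times[0,1]$. Its smallest corner value is $139/512>1/4$, at $(5,1)$. Hence, for *all* values of the parameters,

$$
\Lambda+\Gamma^2\ge\Delta/8>0.\tag{18}
$$

To deduce (11), let a prime denote differentiation at $(E_0,E_1)=(1,0)$ in the direction $(1,2\varepsilon\Gamma)$, and take $y=(\Phi',\Phi'^*)$. All parameter derivatives of the remainder in (14) are bounded, so by interpolation its second derivatives are $o(\varepsilon^2)$. The action functional is affine in the parameters. Therefore

$$
-\langle y,\tilde Ly\rangle=S''=2\varepsilon^4I\Delta^3\sqrt{AB}\,[\Lambda+\Gamma^2+o(1)] .
$$

Differentiating the profile equation gives $\tilde Ly=Jy_0+O(e_\varepsilon)$, where $y_0$ is a complex combination of the phase and translation modes and $\|y_0\|\le C\varepsilon^2$. We have $PJy_0=[P,J]y_0$ and $\lambda\langle y_0,Jw\rangle=-\langle y_0,Jf\rangle$. The remaining bounds in (11) follow.

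We now return to the true operator $L$, radiation included, and prove that

$$
\|(JL-\lambda)^{-1}\|_{H^2\to H^2}\le C\gamma^{-4}\tag{19}
$$

for $e^{-\kappa/\varepsilon}\le\gamma\le1$ in 2D, and for $e^{-\kappa/\varepsilon}\le\gamma\le\varepsilon^3$ in 3D. For all $\gamma\ge C\varepsilon^2$ a Neumann series gives the bound $2/\gamma$, so we assume $\gamma\le C\varepsilon^2$. The idea is that most waves leave the bullet too quickly to be amplified. Only those sharing its group velocity need separate treatment.

At $\varepsilon=0$, consider the eigenvalues of the two blocks $K(\xi)$ and $-K(-\xi)$ on the axis $q=0$. Call $(\xi_*,\lambda_*)$ a *critical pair* if one of them is stationary at $\xi_*$ with value $\lambda_*$. There are finitely many pairs, since the slopes $\omega_j'-c$ are analytic and have nonzero limits. The top branch contributes only $(0,0)$. For any other pair, $\lambda_*$ is not an eigenvalue of the opposite block at $\xi_*$. This follows from (4) and from $\omega_j+\omega_l<2\omega_0$ for $j,l\le2$.

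Fix $\mu>0$ so that $10\mu$ is smaller than these mismatches, than $\omega_g$, and than the separation of the $\omega_j$. Fix $r_1<r/6$ so that the balls of radius $4r_1$ about distinct $\xi_*$ are disjoint and the eigenvalues vary by less than $\mu$ on each. For given $\lambda$, retain the pairs with $|\lambda_*-\mathrm{Re}\,\lambda|\le2\mu$. Let $\ell(\xi)$ be the distance to the retained points, and set $\ell=\infty$ if there are none.

We construct a real vector field $\Theta=(\Theta_q,\Theta_p)$, bounded with its first derivatives uniformly in $\lambda$, such that for small $t\ge0$

$$
|[K(\xi-it\Theta)-\lambda]^{-1}|\le\frac{C}{\gamma+t}\qquad\text{where }\ell\ge r_1/2.\tag{20}
$$

Choose a small $q_1$, and set $\Theta_q=C_1q/\sqrt{1+q^2}$ with $C_1$ so large that $2q\cdot\Theta_q\ge1$ for $|q|\ge q_1$. There the choice $\Theta_p=-1$ gives the matrix inequality $\Theta\cdot\nabla K\ge c$. Since the anti-Hermitian part of $K(\xi-it\Theta)$ is exactly $-it\,\Theta\cdot\nabla K$, (20) holds with this choice.

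For $|q|\le2q_1$ the eigenvalues $\nu_j$ of $K$ are uniformly separated and have bounded first and second derivatives. For $|q|\le q_1$ put

$$\Theta_p=\sum_j\phi(\nu_j-\mathrm{Re}\,\lambda)\,\partial_p\nu_j,$$

where the smooth function $\phi$ equals $1$ on $[-\mu/2,\mu/2]$ and vanishes outside $[-\mu,\mu]$. On $q_1\le|q|\le2q_1$ interpolate convexly between this choice and $-1$.

Suppose that $|q|\le2q_1$, $\ell\ge r_1/2$ and $|\nu_j-\mathrm{Re}\,\lambda|\le\mu/2$. Then $\xi$ is at least $r_1/2$ away from every stationary point of this branch, retained or not. For small $q_1$ this bounds $|\partial_p\nu_j|$ below, and so $\Theta\cdot\nabla\nu_j\ge1/C$. The deformed eigenvalue is $\nu_j-it\,\Theta\cdot\nabla\nu_j+O(t^2)$. All other eigenvalues stay away from $\lambda$, and the eigenprojectors stay bounded. This proves (20).

The second block is treated in the same way, after $\xi\to-\xi$ and $\lambda\to-\lambda^*$. We multiply both vector fields by a smooth cutoff that vanishes for $\ell\le r_1/2$ and equals $1$ for $\ell\ge r_1$.

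Now let $(JL-\lambda)w=f$ and $g=JVw$, and let $\mathcal R$ be the symbol of the free resolvent. With constants absorbed into the convolution,

$$
\hat w=\mathcal R(\hat f-\hat g),\qquad\hat g=J\hat V*(\mathcal R\hat f)-J\hat V*(\mathcal R\hat g).\tag{21}
$$

By (9), $\hat g$ is analytic and bounded for $|\mathrm{Im}\,\xi|<\sigma\varepsilon$. In the last convolution, Cauchy's theorem lets us move each block to its contour $\xi-i\sigma'\varepsilon\Theta$, where $\sigma'\sup|\Theta|<\sigma/2$. Throughout the deformation $|\mathcal R|\le C/\gamma$. On the final contours $|\mathcal R|\le C/\varepsilon$ wherever $\ell\ge r_1$, and $\|\hat g\|\le C\varepsilon^2\|w\|$ by Young's inequality.

Regard (21) as an equation for $\hat g$ on these contours. By (9), the part of the last integral over $\ell\ge r_1$ is an operator of norm $O(\varepsilon)$. This is true in $L^2$ and also with the weight $\exp[\sigma\min(\ell,2r_1)/(2\varepsilon)]$, so a Neumann series removes it in both norms. Two sources remain. The one containing $\hat f$ has $L^2$ norm at most $C\|f\|/\gamma$. The integral over $\ell<r_1$ has weighted norm at most $Ce^{\sigma r_1/(2\varepsilon)}\|w\|/\gamma$.

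We apply the series to each source separately and then evaluate (21) at real $\xi$. The result is

$$
\|\hat w\|_{L^2(\ell\ge2r_1)}\le C\mathcal E,\qquad\mathcal E=\gamma^{-2}(\|f\|+e_\varepsilon\|w\|).\tag{22}
$$

All the kernel estimates tolerate an extra weight $1+|\xi|^2$, so (22) also holds in the $H^2$ norm.

Let $w_*$ be the part of $w$ with wave vectors within $3r_1$ of a retained point. The commutator of this cutoff with $V$ is controlled by (22) on the region $\ell\ge2r_1$. On the region $\ell<2r_1$ it is exponentially small, by (9). Hence $(JL-\lambda)w_*=f_*$ with $\|f_*\|\le C\mathcal E$. Pairing with $Jw_*$ and taking the imaginary part gives

$$
|\langle w_*,Jw_*\rangle|\le\frac{\|w_*\|\|f_*\|}{\gamma},\qquad|\langle w_*,Lw_*\rangle|\le\frac{2|\lambda|\|w_*\|\|f_*\|}{\gamma}.\tag{23}
$$

If the pair is not $(0,0)$, the opposite block minus $\lambda$ is uniformly invertible on the ball. That component of $w_*$ is then at most $C(\varepsilon^2\|w_*\|+\|f_*\|)$, and the first inequality in (23) yields $\|w_*\|\le C\|f_*\|/\gamma$.

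For the pair $(0,0)$ we have $|\lambda|\le\omega_g/2$. We may also replace $L$ by $\tilde L$, since this changes $f_*$ only by $O(e_\varepsilon\|w\|)$. Every $w'\perp\chi$ satisfies

$$\langle w',\tilde Lw'\rangle\ge\|\tilde Lw'\|^2/C-C\|Pw'\|^2 .$$

By (11), $y$ violates this inequality, so it is not orthogonal to $\chi$. We can therefore choose $t\in\mathbb C$ with $w'=w_*-ty\perp\chi$. Expanding the form and using (11), we find

$$
\|\tilde Lw_*\|^2\le C\big(\|\tilde Lw'\|^2+\varepsilon^4|t|^2\big)\le C\big(|\langle w_*,\tilde Lw_*\rangle|+\varepsilon^{-4}|\langle w_*,\tilde Ly\rangle|^2+\|Pw_*\|^2\big).
$$

Since $|\lambda|\|w_*\|\le\|\tilde Lw_*\|+\|f_*\|$, the bounds (10), (11) and (23) give

$$
|\lambda|^2\|w_*\|^2\le C\Big[\frac{|\lambda|\|w_*\|\|f_*\|}{\gamma}+\frac{\|f_*\|^2}{\gamma^2}+(\varepsilon^4|\lambda|^2+e_\varepsilon^2)\|w_*\|^2\Big].
$$

The last term is absorbed on the left, leaving $\|w_*\|\le C\|f_*\|/\gamma^2$.

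Adding the pieces gives $\|w\|\le C\gamma^{-4}(\|f\|+e_\varepsilon\|w\|)$, in $L^2$ and in $H^2$. The last term is again absorbed. The adjoint of $JL-\lambda$ is $J(JL-\lambda^*)J$, and conjugation of $\hat w$ commutes with $JL$. The adjoint thus obeys the same $L^2$ bound, so $JL-\lambda$ is invertible. Difference quotients show that the inverse preserves $H^2$. This proves (19), and with it the bound on growth rates in (ii).

It remains to restore the nonlinearity. Take $1\le T\le e^{\kappa/\varepsilon}$ in 2D and $T=e^{\kappa/\varepsilon}$ in 3D. For a source $\mathcal F$ supported in $[0,T]$, solve $iw_\tau=JLw+\mathcal F$ by the Fourier–Laplace transform along $\mathrm{Im}\,\lambda=1/T$, and call the solution $\mathcal G\mathcal F$. Plancherel's theorem and (19) bound $e^{-\tau/T}\mathcal G\mathcal F$ in $L^2(\mathbb R;H^2)$ by $CT^{9/2}\sup\|\mathcal F\|_{H^2}$. The free flow is unitary and $V$ is bounded, so Duhamel's formula on unit intervals gives

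$$
\sup_{[0,T]}\|\mathcal G\mathcal F\|_{H^2}\le CT^5\sup_{[0,T]}\|\mathcal F\|_{H^2}.\tag{24}
$$

By uniqueness in the weighted space, the two halves of $w$ remain conjugate. In 2D the resolvent is bounded on the whole half-plane $\mathrm{Im}\,\lambda\ge1/T$, so $(\mathcal G\mathcal F)(0)=0$ by the Paley–Wiener theorem.

Let $w_{\rm f}$ be the free evolution of the initial perturbation in 2D, and let $w_{\rm f}=0$, $\rho=0$ in 3D. An exact solution of Eq. (2) is obtained from

$$
w=w_{\rm f}+\mathcal G\big[JVw_{\rm f}+\mathcal F_0+\mathcal F_2(w)\big],
$$

where $\mathcal F_0$ is the error in (i) and $\mathcal F_2$ is the nonlinear remainder. Because $H^2$ is an algebra for $d\le3$, $\mathcal F_2$ has Lipschitz constant $O(\|w\|_{H^2})$ near zero. By (24), the right side is a contraction on a ball of radius $CT^5(\rho+e_\varepsilon)$ in $C([0,T];H^2)$ whenever $T^{10}(\rho+e_\varepsilon)$ is small. This proves (6). Taking $\rho=0$ and $T=e^{\kappa/\varepsilon}$ proves (iii). ∎

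We stress the limits of the theorem. The bullets (5) excite the atoms weakly, so they form a different family from the fully inverting ansatz of Ref. [4]. The perturbation admitted in (ii) shrinks as the observation time grows, and nothing is claimed for infinite time. In 3D we obtain long-lived solutions but no stability, in keeping with the growing NLS mode used above.

For an experiment, Eq. (5) specifies the pulse to be prepared. Its length is about $\sqrt B/\varepsilon$ absorption lengths, and its peak excitation is $1+W\simeq\varepsilon^2\Delta\,Q(0)^2/2$. In 2D its conserved excitation number $\int|\Psi|^2$ tends to $nI\Delta^3\sqrt{AB}$. For cold rare-earth layers, Ref. [4] quotes a time unit of $10^{-13}$–$10^{-12}$ s and dephasing times of microseconds, which limits the lossless model to $\tau\lesssim10^6$–$10^7$. We have not evaluated $\kappa$ and $C$, as a quantitative comparison with this limit would require.

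In summary, the RABR equations have 2D and 3D light bullets that keep their shape for exponentially many diffraction times, although the grating has no complete gap. Apart from finitely many values, their speed can be chosen independently of the reflectivity and detuning. In 2D the corrections to the cubic NLS equation are stabilizing for all parameter values, by (18), and stability over the whole lifetime holds in the sense of (6).

---

[1] D. N. Christodoulides and R. I. Joseph, Phys. Rev. Lett. **62**, 1746 (1989); B. J. Eggleton *et al.*, *ibid.* **76**, 1627 (1996).

[2] A. Kozhekin and G. Kurizki, Phys. Rev. Lett. **74**, 5020 (1995); A. Kozhekin, G. Kurizki and B. A. Malomed, *ibid.* **81**, 3647 (1998); T. Opatrný, B. A. Malomed and G. Kurizki, Phys. Rev. E **60**, 6137 (1999).

[3] Y. Silberberg, Opt. Lett. **15**, 1282 (1990).

[4] M. Blaauboer, G. Kurizki and B. A. Malomed, Phys. Rev. E **62**, R57 (2000), arXiv:nlin/0007004.

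[5] G. Kurizki, A. Kozhekin, T. Opatrný and B. A. Malomed, arXiv:nlin/0007007; G. Kurizki, D. Petrosyan, T. Opatrný, M. Blaauboer and B. A. Malomed, arXiv:quant-ph/0204076.

[6] T. Dohnal and A. B. Aceves, Stud. Appl. Math. **115**, 209 (2005). For a waveguide array that restores the gap, see A. A. Sukhorukov and Yu. S. Kivshar, arXiv:physics/0605194.

[7] T. Colin, Asymptot. Anal. **31**, 69 (2002).

[8] N. Boussaïd and A. Comech, arXiv:1705.05481; A. Comech, M. Guan and S. Gustafson, arXiv:1209.1146.

[9] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **94**, 308 (1990).

[10] I. M. Sigal, Ann. Inst. H. Poincaré Phys. Théor. **41**, 103 (1984); S. Nakamura, *ibid.* **53**, 149 (1990).

[11] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

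[12] M. Cappiello, T. Gramchev and L. Rodino, Commun. Partial Differ. Equ. **35**, 846 (2010).

[13] T. Duyckaerts and S. Roudenko, Rev. Mat. Iberoam. **26**, 1 (2010).

[14] M. Del Pino and J. Dolbeault, J. Math. Pures Appl. **81**, 847 (2002).
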